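\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Disjointness graphs of segments need four perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
In the {\em disjointness graph} of a family of sets, the vertices are the sets and the edges are the disjoint pairs. In 1994, Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik showed that the disjointness graph of any finite family of compact convex sets in the plane is the union of four comparability graphs. Kor\'andi and Tomon asked whether four are needed for straight-line segments.

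We prove that they are, and that this remains true if we may use arbitrary {\em perfect} graphs. More precisely, there is a family of segments such that every $3$-coloring of the edges of its disjointness graph contains a monochromatic induced cycle of length five. We also construct $n$ segments such that four perfect graphs are needed for every subfamily of size at least $n^{1-\varepsilon}$, where $\varepsilon>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

Let $\mathcal{C}$ be a finite family of sets. Its \emph{disjointness graph} has vertex set $\mathcal{C}$, and its edges are the pairs of sets with no point in common. We write $\omega(G)$, $\alpha(G)$, and $\chi(G)$ for the clique number, independence number, and chromatic number of $G$. A graph is \emph{perfect} if $\chi=\omega$ holds for each of its induced subgraphs. A basic example is a \emph{comparability graph}, whose edges are the comparable pairs of a partially ordered set. We say that $G$ is the \emph{union} of its subgraphs $G_1,\dots,G_r$ if every edge of $G$ belongs to at least one of them.

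\paragraph{Unions of perfect graphs.} If $G$ is the union of $r$ perfect graphs, then the product of their optimal colorings shows that
\begin{equation}\label{product}
\chi(G)\le \omega(G)^r .
\end{equation}
In particular, if $G$ has $n$ vertices, then $\max\{\alpha(G),\omega(G)\}\ge n^{1/(r+1)}$. The strength of the last bound was investigated by Dumitrescu and T\'oth~\cite{DT} and by Kor\'andi and Tomon~\cite{KT}. Cames van Batenburg {\em et al.}~\cite{CCC} recently showed that (\ref{product}) cannot be improved, even for unions of comparability graphs. To get the most out of (\ref{product}) for a given class of graphs, one has to find the smallest admissible $r$.

\paragraph{Convex sets and segments.} Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik~\cite{LMPT} proved that the disjointness graph of any finite family of compact convex sets in the plane is the union of {\em four} comparability graphs; see also~\cite{PaT}. They concluded that among any $n$ such sets there are $n^{1/5}$ that are pairwise disjoint or pairwise intersecting. From the other direction, Kyn\v{c}l~\cite{Ky} constructed $n$ segments with no more than roughly $n^{0.405}$ members of either kind. In view of this gap, it is tempting to look for a more economical covering, at least for segments. Three comparability graphs, or three perfect graphs, would give the exponent $1/4$.

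The four partial orders can also be defined for {\em $x$-monotone curves}, that is, for graphs of continuous functions on intervals. Pach and Tomon~\cite{PT} found disjointness graphs of such curves with $\chi=\Omega(\omega^4)$. By (\ref{product}), four graphs are necessary in that setting. Kor\'andi and Tomon~\cite[Section~4]{KT} asked whether four comparability graphs are also necessary for segments. The published constructions of segments do not decide this question. For instance, those of Kyn\v{c}l guarantee only $\chi\ge\omega^{1.46}$, which is consistent with (\ref{product}) already for $r=2$.

\paragraph{Our results.} We answer the question of Kor\'andi and Tomon in the affirmative, in a stronger form.

\begin{theorem}\label{main}
There exists a finite family of segments in the plane whose disjointness graph is not the union of three perfect graphs. In particular, it is not the union of three comparability graphs.
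\end{theorem}

Together with the result of~\cite{LMPT}, this shows that the smallest admissible $r$ is exactly four. This holds both for segments and for convex sets, whether we cover by comparability graphs or by perfect graphs.

The proof makes no use of the chromatic number. We deduce Theorem~\ref{main} from an induced Ramsey theorem. Two segments \emph{cross} if they have exactly one common point, and it is interior to both. Five segments $v_1,\dots,v_5$ form a \emph{pentagon} if cyclically consecutive ones are disjoint and the other five pairs cross. Call a family of segments \emph{rich} if, for every $3$-coloring of its disjoint pairs, it contains a pentagon whose five disjoint pairs have the same color.

\begin{theorem}\label{ramsey}
There exists an integer $N$ such that for every $\delta>0$ there is a rich family of $N$ segments, each having one endpoint within distance $\delta$ of $(-1,0)$ and the other within distance $\delta$ of $(1,0)$.
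\end{theorem}

To obtain Theorem~\ref{main}, suppose that the disjointness graph of a rich family is the union of $G_1,G_2,G_3$. Color each edge by the index of a graph containing it. A pentagon of color $i$ induces a cycle of length five in $G_i$, so $G_i$ is not perfect. The same argument, combined with~\cite{LMPT}, shows that Theorem~\ref{ramsey} is false for four colors.

For Ramsey-type applications, it would be almost as good to cover a subfamily of size $n^{1-o(1)}$ by three perfect graphs. This is not possible either.

\begin{theorem}\label{robust}
There exists $\varepsilon>0$ with the following property. For every sufficiently large $n$, there is a family of $n$ segments in the plane such that no subfamily of size at least $n^{1-\varepsilon}$ has a disjointness graph which is the union of three perfect graphs.
\end{theorem}

The idea behind Theorem~\ref{ramsey} is to concentrate on pairs of segments that are barely disjoint. We take one pentagon whose disjoint pairs almost touch on the right, and another whose disjoint pairs almost touch on the left. If neither is monochromatic, they share a color. By superimposing pairs of this color at several different scales, we assemble a third, monochromatic pentagon. Touching pairs were used earlier by Gy\'arf\'as, Marits, and T\'oth~\cite{GMT} to show that interval graphs may require arbitrarily many comparability graphs. To keep the colors consistent between scales, we use idempotent ultrafilters, as in the proof of van der Waerden's theorem by Bergelson, Furstenberg, Hindman, and Katznelson~\cite{BFHK}.

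Section~\ref{sect:scales} develops the tools for working with several scales. Theorem~\ref{ramsey} is proved in Section~\ref{sect:pentagons}, and Theorem~\ref{robust} in Section~\ref{sect:robust}. We close with a few open questions.

\section{Segments at many scales}\label{sect:scales}

We want $N$ in Theorem~\ref{ramsey} to be independent of $\delta$. For this reason, we work over the field $\FF=\mathbb{R}(\eta)$ of real rational functions in a variable $\eta$. It is an ordered field, in which an element is positive if it takes positive values for all sufficiently small real $\eta>0$. Until we substitute a real number for $\eta$, all intervals are understood in $\FF$.

Let $L=\{1+\eta,1+2\eta,1+3\eta,\dots\}\subset(1,2)$. Let $\Lambda$ be the set of all functions $f(x)=ax+b$, with $a,b\in\FF$, that are positive on $[-2,2]$.

\begin{definition}
A {\em formal segment} is a triple $(f,\lambda,\rho)$ with $f\in\Lambda$ and $\lambda,\rho\in L$. We think of it as the graph of $f$ over $[-\lambda,\rho]$, and call $\lambda$ and $\rho$ its {\em left length} and {\em right length}.

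The {\em common range} of $(f,\lambda,\rho)$ and $(f',\lambda',\rho')$ is $[-\min\{\lambda,\lambda'\},\min\{\rho,\rho'\}]$. The two formal segments are {\em disjoint} if $f-f'$ has no zero in their common range. They {\em cross} if $f-f'$ takes both positive and negative values there.
\end{definition}

Pentagons of formal segments are defined as before.

Consider the additive semigroup $T=\{(f,d):f\in\Lambda,\ d\in\FF,\ d\ge0\}$. We identify $f\in\Lambda$ with $(f,0)$, and set $\|(f,d)\|=f(-2)+f(2)+d$. For every $g\in\Lambda$, the map
$$\pi_g:T\rightarrow\Lambda,\qquad \pi_g(f,d)=f+dg$$
is a homomorphism which fixes $\Lambda$ pointwise and satisfies $\|\pi_g(t)\|\le(1+\|g\|)\|t\|$.

We recall some standard facts about ultrafilters; see~\cite[Chapters 1--4]{HS}. The \emph{product} $\mathcal{P}\otimes\mathcal{Q}$ of two ultrafilters is the ultrafilter consisting of the sets $A$ of pairs with $\{s:\{t:(s,t)\in A\}\in\mathcal{Q}\}\in\mathcal{P}$. This operation is associative. For ultrafilters on $T$, the \emph{sum} $\mathcal{P}+\mathcal{Q}$ is the image of $\mathcal{P}\otimes\mathcal{Q}$ under addition. With this operation, the space $\beta T$ of all ultrafilters on $T$ is a compact right topological semigroup. Every homomorphism $T\rightarrow T$ induces a homomorphism $\beta T\rightarrow\beta T$. An ultrafilter $\mathcal{P}$ is \emph{idempotent} if $\mathcal{P}+\mathcal{P}=\mathcal{P}$. Idempotents are partially ordered by setting $\mathcal{Q}\le\mathcal{P}$ if $\mathcal{P}+\mathcal{Q}=\mathcal{Q}+\mathcal{P}=\mathcal{Q}$. Every nonempty closed subsemigroup $K\subseteq\beta T$ has the following two properties.

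\smallskip
(F1) $K$ has an idempotent that is minimal among the idempotents of $K$.

(F2) If $\mathcal{P}\in K$ is idempotent, then every nonempty two-sided ideal of $K$ contains an idempotent $\mathcal{Q}\le\mathcal{P}$.
\smallskip

The next lemma is the argument of~\cite{BFHK}, carried out for ultrafilters near zero in the spirit of Hindman and Leader~\cite{HL}.

\begin{lemma}\label{ultra}
There exist idempotents $\U,\V\in\beta T$ such that

{\rm (i)} both contain $\{t:\|t\|<\gamma\}$ for every positive $\gamma\in\FF$;

{\rm (ii)} $\Lambda\in\U$ and $T\setminus\Lambda\in\V$;

{\rm (iii)} $\U+\V=\V+\U=\V$;

{\rm (iv)} $\pi_g(\V)=\U$ for every $g\in\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be the set of ultrafilters that contain all the sets in (i). As $\|\cdot\|$ is additive, $K$ is a closed subsemigroup of $\beta T$. Let $K_0$ consist of the members of $K$ that contain $\Lambda$, and let $K_1=K\setminus K_0$. Both are nonempty, because $\Lambda$ and $T\setminus\Lambda$ have elements of arbitrarily small norm. Since $\Lambda$ is a subsemigroup of $T$ and $T\setminus\Lambda$ is an ideal, $K_0$ is a closed subsemigroup and $K_1$ is a two-sided ideal of $K$.

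By (F1), we can choose a minimal idempotent $\U$ of $K_0$. By (F2), there is an idempotent $\V\in K_1$ with $\V\le\U$. These satisfy (i)--(iii). The homomorphism $\pi_g$ maps $K$ into $K_0$ and fixes $\U$. Hence, $\pi_g(\V)$ is an idempotent of $K_0$ with $\pi_g(\V)\le\U$, and (iv) follows from the minimality of $\U$.
\end{proof}

Fix $\U$ and $\V$. We describe our configurations by \emph{tables}. Each cell of a table is either blank or has an entry from $\Lambda$, and every column has at least one entry. If there are $m$ rows, we attach to them variables $t_1,\dots,t_m\in T$. A column whose entry in row $k$ is $g_k$ defines the function
$$F=\sum_k\pi_{g_k}(t_k)\in\Lambda,$$
where blank cells are omitted from the sum. A statement holds \emph{generically} if the set of tuples $(t_1,\dots,t_m)$ satisfying it belongs to $\V\otimes\dots\otimes\V$. Finitely many statements that hold generically can be satisfied simultaneously.

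Generically, each row is negligible compared to the rows above it.

\begin{lemma}\label{sign}
Let $x\in[-2,2]$, and consider two columns defining the functions $F$ and $F'$. Suppose that in row $k$ they have entries $g$ and $g'$ with $g(x)>g'(x)$. Suppose also that in each earlier row they are both blank, or they have entries taking the same value at $x$. Then $F(x)>F'(x)$ holds generically.
\end{lemma}

\begin{proof}
Write $t_k=(f_k,d_k)$. The earlier rows contribute nothing to $F(x)-F'(x)$. Row $k$ contributes $D=d_k(g(x)-g'(x))$, which is generically positive, by Lemma~\ref{ultra}(ii). The contribution of a row $i>k$ has absolute value at most $C\|t_i\|$, where $C>0$ depends only on the table. Once $t_k$ is fixed with $d_k>0$, the set of all $t_i$ with $C\|t_i\|<D/m$ belongs to $\V$, by Lemma~\ref{ultra}(i). The statement follows.
\end{proof}

Now fix a $3$-coloring of all disjoint pairs of formal segments. We say that $A=(g,\lambda,\rho)$ and $B=(g',\lambda',\rho')$ form a \emph{touching pair}, with \emph{upper member} $A$ and \emph{lower member} $B$, if $g-g'$ vanishes at one end of their common range and is positive on the rest of it. For $t\in T$ and $h,h'\in\Lambda$, consider the formal segments
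\begin{equation}\label{perturbed}
(\pi_g(t)+h,\lambda,\rho)\qquad\mbox{and}\qquad(\pi_{g'}(t)+h',\lambda',\rho').
\end{equation}
They are disjoint whenever $h'<h$ on $[-2,2]$. By Lemma~\ref{ultra}(i)--(ii), the triples $(t,h,h')$ with this property form a set in $\V\otimes\U\otimes\U$. Therefore, there is a unique color such that the triples for which the pair (\ref{perturbed}) has this color form a set in $\V\otimes\U\otimes\U$. We call it the \emph{limit color} of the touching pair.

\begin{definition}\label{follow}
Let $A=(g,\lambda,\rho)$ and $B=(g',\lambda',\rho')$ be the upper and lower members of a touching pair. Two columns of a table, called the upper and the lower column, {\em follow} this pair if, after the deletion of all rows in which both are blank, the rows split into three nonempty consecutive blocks with the following properties.

{\rm (1)} In every row of the first block, the two columns have equal entries, or the upper one has $g$ and the lower one has $g'$. The latter happens at least once.

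{\rm (2)} In the second block, only the upper column has entries.

{\rm (3)} In the third block, only the lower column has entries.
\end{definition}

\begin{lemma}\label{color}
Suppose that two columns follow the touching pair in Definition~\ref{follow}. Let the upper column define $F$ and the lower column define $F'$. Then, generically, $(F,\lambda,\rho)$ and $(F',\lambda',\rho')$ are disjoint, and their color is the limit color of the touching pair.
\end{lemma}

\begin{proof}
To each row $k$ of the three blocks, we assign a map $\phi_k:T\rightarrow T$. If the row belongs to the first block and has entries $g,g'$, let $\phi_k$ be the identity. In any other row, only one function $\ell$ occurs in the two columns, and we let $\phi_k=\pi_\ell$. Let $t$, $h$, and $h'$ be the sums of the elements $\phi_k(t_k)$ over the first, second, and third block, respectively. As $\pi_g$ and $\pi_{g'}$ are homomorphisms fixing $\Lambda$, we have
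$$F=\pi_g(t)+h\qquad\mbox{and}\qquad F'=\pi_{g'}(t)+h'.$$

The blocks are consecutive, so the image of $\V\otimes\dots\otimes\V$ under $(t_1,\dots,t_m)\mapsto(t,h,h')$ is the product of three ultrafilters, each of which is the sum of the ultrafilters $\phi_k(\V)$ over one block. By Lemma~\ref{ultra}(iv), we have $\phi_k(\V)=\V$ if $\phi_k$ is the identity, and $\phi_k(\V)=\U$ otherwise. By idempotence and Lemma~\ref{ultra}(iii), the three sums are $\V$, $\U$, and $\U$. The statement now follows from the definition of the limit color.
\end{proof}

\section{Monochromatic pentagons--Proof of Theorem~\ref{ramsey}}\label{sect:pentagons}

We start with a degenerate pentagon, in which the five disjoint pairs are replaced by touching pairs. Let $E=\{14,15,23,24,35\}$. This is the edge set of the cycle $1,4,2,3,5$. Set $\sigma_{23}=-1$, and $\sigma_{ij}=1$ for the other four pairs $ij\in E$.

\begin{lemma}\label{frame}
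For any $x_1<\dots<x_5$ in $L$, there exist $g_1,\dots,g_5\in\Lambda$ such that the following holds for all $i<j$.

{\rm (i)} If $ij\in E$, then $g_i-g_j$ vanishes at $x_i$ and has sign $\sigma_{ij}$ to the left of $x_i$.

{\rm (ii)} If $ij\notin E$, then $g_i-g_j$ is nonconstant and has its zero in $[0,x_i)$.
\end{lemma}

\begin{proof}
Let
$$g_5(x)=0,\qquad g_4(x)=x-x_1,\qquad g_3(x)=(x_2-x_1)\frac{x_3-x}{x_3-x_2},$$
$$g_2(x)=(x_2-x_1)\frac{x}{x_2},\qquad g_1(x)=g_3(0)\left(1-\frac{x}{x_1}\right).$$
The functions $g_1,g_4,g_5$ agree at $x_1$, the functions $g_2,g_3,g_4$ agree at $x_2$, and $g_3,g_5$ agree at $x_3$. At the origin, we have $g_1(0)=g_3(0)>g_2(0)=g_5(0)>g_4(0)$. This proves (i).

The five functions are distinct. The differences $g_1-g_3$ and $g_2-g_5$ vanish at $0$, while $g_3-g_4$ vanishes at $x_2<x_3$, and $g_4-g_5$ vanishes at $x_1<x_4$. Finally, $g_1-g_2$ is positive at $0$ and negative at $x_1$. This proves (ii). Adding the same large constant to all five functions, we can achieve that they belong to $\Lambda$.
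\end{proof}

For each $\mathbf{x}=(x_1,\dots,x_5)$, fix such functions and denote them by $g_i^{\mathbf{x}}$. With any ten elements $\lambda_1<\dots<\lambda_5<\rho_1<\dots<\rho_5$ of $L$, we associate two systems of five formal segments, indexed by $i=1,\dots,5$:
\begin{align*}
\mbox{the \emph{right frame}:}&\quad \big(g_i^{\boldsymbol{\rho}}(x),\ \lambda_{6-i},\ \rho_i\big),\\
\mbox{the \emph{left frame}:}&\quad \big(g_i^{\boldsymbol{\lambda}}(-x),\ \lambda_i,\ \rho_i\big).
\end{align*}
In both frames, every $ij\in E$ gives a touching pair. The two frames are not mirror images of each other. In the right frame, a segment that is shorter on the right is longer on the left. In the left frame, the projections of the segments to the $x$-axis are nested.

\begin{lemma}\label{formal}
Every $3$-coloring of the disjoint pairs of formal segments contains a monochromatic pentagon.
\end{lemma}

\begin{proof}
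Assign to each $10$-element subset of $L$ the list of the limit colors of the ten touching pairs in its two frames. By Ramsey's theorem, there are $38$ elements of $L$, all of whose $10$-element subsets get the same list. Let $L^-$ consist of the smallest $19$ of them, and $L^+$ of the largest $19$. From now on, we only consider frames with left lengths in $L^-$ and right lengths in $L^+$. The limit color of a touching pair in such a frame depends only on the pair $ij\in E$ and on whether the frame is a right or a left one.

A \emph{closing row} for a column of a table is a row which has the constant function $1$ in this column and is blank elsewhere.

Suppose first that all five touching pairs of some frame have the same limit color. Form a table with one column for each member of the frame, and write their five functions in the first row. Then append a closing row for each column, in nonincreasing order of the values of these functions at $0$. Each column defines a formal segment, with the same lengths as the corresponding member of the frame. For every $ij\in E$, columns $i$ and $j$ follow the corresponding touching pair. By Lemma~\ref{color}, these five pairs are generically disjoint and have the same color. The other five pairs generically cross, by Lemma~\ref{frame}(ii) and by Lemma~\ref{sign}, applied at both ends of their common range. We have found a monochromatic pentagon.

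Thus, we may assume that at least two limit colors occur in the right frames and at least two in the left frames. As there are only three colors, one of them, say {\em red}, occurs in both. Fix $e,e'\in E$ such that $e$ has limit color red in the right frames, and $e'$ has limit color red in the left frames. Write $\sigma=\sigma_e$ and $\sigma'=\sigma_{e'}$.

Let $l_1<l_2<l_3$ be the $5$th, $10$th, and $15$th elements of $L^-$, and define $r_1<r_2<r_3$ in the same way in $L^+$. Given $u<v$ and $i<j$, there is an increasing $5$-tuple in $L^-$ whose $i$th term is $l_u$ and whose $j$th term is $l_v$. The same holds for $r_u,r_v$ in $L^+$. The functions in a right frame depend only on its right lengths, and those in a left frame only on its left lengths. Therefore, for $1\le u<v\le3$, we can choose $a_{uv},b_{uv},p_{uv},q_{uv}\in\Lambda$ with the following properties.

\smallskip
(R) The function $a_{uv}-b_{uv}$ vanishes at $r_u$ and has sign $\sigma$ to the left of $r_u$. For all $u'>v'$, the touching pair $(a_{uv},l_{u'},r_u)$, $(b_{uv},l_{v'},r_v)$ has limit color red.

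\smallskip
(L) The function $p_{uv}-q_{uv}$ vanishes at $-l_u$ and has sign $\sigma'$ to the right of $-l_u$. For all $u'<v'$, the touching pair $(p_{uv},l_u,r_{u'})$, $(q_{uv},l_v,r_{v'})$ has limit color red.
\smallskip

We refer to these as touching pairs of type $R_{uv}$ and $L_{uv}$. From them, we build a red pentagon $v_1,\dots,v_5$. The segment $v_i$ has the lengths displayed above column $i$ of the relevant table below, and its function $F_i$ is the one defined by that column. If $\sigma=\sigma'$, we use
\begin{equation}\label{tableone}
\begin{array}{l|ccccc}
 & v_1&v_2&v_3&v_4&v_5\\ \hline
\mbox{left length}& l_1&l_3&l_2&l_1&l_3\\
\mbox{right length}& r_2&r_1&r_3&r_2&r_1\\ \hline
\mbox{row 1}& b_{12}&a_{12}&a_{12}&a_{12}&a_{12}\\
\mbox{row 2}& &q_{12}&q_{12}&p_{12}&p_{12}\\
\mbox{row 3}& &a_{13}&b_{13}&b_{13}&b_{13}\\
\mbox{row 4}& &b_{12}&b_{12}&b_{12}&a_{12}
\end{array}
\end{equation}
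and if $\sigma=-\sigma'$, we use
\begin{equation}\label{tabletwo}
\begin{array}{l|ccccc}
 & v_1&v_2&v_3&v_4&v_5\\ \hline
\mbox{left length}& l_3&l_1&l_2&l_3&l_1\\
\mbox{right length}& r_3&r_2&r_1&r_3&r_1\\ \hline
\mbox{row 1}& q_{13}&q_{13}&q_{13}&q_{13}&p_{13}\\
\mbox{row 2}& q_{13}&p_{13}&p_{13}&p_{13}&p_{13}\\
\mbox{row 3}& &b_{12}&a_{12}&a_{12}&a_{12}\\
\mbox{row 4}& &p_{23}&p_{23}&q_{23}&q_{23}
\end{array}
\end{equation}
Both tables still have to be completed by closing rows.

Take two cyclically consecutive columns, and look at the rows in which both have entries. In each of these rows, the entries are equal, or they form, together with the displayed lengths, one fixed touching pair from (R) or (L). The second possibility occurs at least once. The types of these touching pairs, and the rows in which they occur, are as follows.
$$
\begin{array}{c|ccccc}
 & v_1v_2&v_2v_3&v_3v_4&v_4v_5&v_5v_1\\ \hline
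\mbox{type in (\ref{tableone})}& R_{12}&R_{13}&L_{12}&R_{12}&R_{12}\\
\mbox{rows}&1&3&2&4&1\\ \hline
\mbox{type in (\ref{tabletwo})}& L_{13}&R_{12}&L_{23}&L_{13}&L_{13}\\
\mbox{rows}&2&3&4&1&1,2
\end{array}
$$
In particular, in each consecutive pair, one column is the upper one and the other is the lower one.

After row 4, append closing rows for $v_2,v_3,v_4,v_5$. Order them so that in each of the pairs $v_2v_3$, $v_3v_4$, $v_4v_5$, the upper column is closed first. This is possible, because every orientation of a path is acyclic. The column $v_1$ plays the same role in $v_1v_2$ as in $v_5v_1$, so it is the upper column of both pairs or the lower column of both. In the first case, insert its closing row immediately after its last entry. In the second case, make its closing row the last row of the table. We keep the names of rows 1--4.

Now every two cyclically consecutive columns follow a touching pair whose limit color is red. Indeed, the first block consists of the rows where both columns have entries, and after these rows all entries of the upper column precede all entries of the lower one. By Lemma~\ref{color}, the five consecutive pairs are generically disjoint and red. It remains to show that the other five pairs generically cross. Every sign below is obtained from Lemma~\ref{sign}. The closing rows do not interfere: whenever one of them precedes the row that determines the sign, it is blank in both columns under consideration.

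\smallskip
{\em Case 1:} $\sigma=\sigma'$, and the table is (\ref{tableone}).

For $v_1v_3$ and $v_1v_4$, the entries first differ in row 1. Their difference changes sign at $r_1$, and the common range extends to $r_2$ on the right. Hence, these pairs cross.

For $v_2v_5$ and $v_3v_5$, the entries first differ in row 2. Their difference changes sign at $-l_1$, and the common range extends at least to $-l_2$ on the left. Hence, these pairs also cross.

The common range of $v_2$ and $v_4$ is $[-l_1,r_1]$. At $0$, the sign of $F_2-F_4$ is that of $q_{12}-p_{12}$ in row 2, which is $-\sigma'$. At $-l_1$, the entries in row 2 take the same value, so the sign is that of $a_{13}-b_{13}$ in row 3, which is $\sigma$. As $\sigma=\sigma'$, the segments $v_2$ and $v_4$ cross.

\smallskip
{\em Case 2:} $\sigma=-\sigma'$, and the table is (\ref{tabletwo}).

For $v_1v_3$ and $v_1v_4$, the entries first differ in row 2. Their difference changes sign at $-l_1$, and the common range extends at least to $-l_2$ on the left. For $v_2v_4$, the entries first differ in row 3. Their difference changes sign at $r_1$, and the common range extends to $r_2$ on the right. Hence, these three pairs cross.

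Both $v_2v_5$ and $v_3v_5$ have common range $[-l_1,r_1]$. At $0$, the functions $F_5-F_2$ and $F_5-F_3$ have the sign of $p_{13}-q_{13}$ in row 1, which is $\sigma'$. At $-l_1$, rows 1 and 2 contribute nothing to either difference. There, $F_5-F_2$ has the sign of $a_{12}-b_{12}$ in row 3, which is $\sigma=-\sigma'$. The columns $v_3$ and $v_5$ also agree in row 3, so $F_5-F_3$ has the sign of $q_{23}-p_{23}$ in row 4. Since $-l_1>-l_2$, this sign is $-\sigma'$. Thus, both pairs cross.

\smallskip
In either case, a choice of the row variables satisfying all of these finitely many generic conditions gives a red pentagon.
\end{proof}

We can now finish the proof of Theorem~\ref{ramsey}. The space of all $3$-colorings of the disjoint pairs of formal segments is compact in the product topology. The colorings in which a given pentagon is monochromatic form an open set, and by Lemma~\ref{formal} these sets cover the space. Hence, there is a finite list of pentagons, one of which is monochromatic in every coloring. Let $N$ be the number of formal segments that occur in this list.

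Whether two of these formal segments are distinct, disjoint, or crossing is determined by the signs of finitely many elements of $\FF$. Substituting a sufficiently small positive real number for $\eta$ preserves all these signs. We obtain $N$ distinct segments in $\mathbb{R}^2$, and every pentagon of the list becomes a pentagon of real segments. Thus, the resulting family is rich. The $x$-coordinates of the left and right endpoints tend to $-1$ and $1$ as $\eta\rightarrow0$. Choose $\eta$ so that they are within $\delta/2$ of these limits, and then compress the plane vertically until all $y$-coordinates have absolute value less than $\delta/2$. This proves Theorem~\ref{ramsey} and, with it, Theorem~\ref{main}.

\section{Large subfamilies--Proof of Theorem~\ref{robust}}\label{sect:robust}

We repeatedly replace segments by flat families of segments. The same device is used in the Ramsey-type constructions of~\cite{LMPT,KPT,Ky}.

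Let $N$ be as in Theorem~\ref{ramsey}. We define families $\mathcal{C}_0,\mathcal{C}_1,\dots$ with $|\mathcal{C}_s|=N^s$. Let $\mathcal{C}_0$ consist of a single segment, and suppose that $\mathcal{C}_s$ has been defined. By Theorem~\ref{ramsey} and a similarity transformation, for every $v\in\mathcal{C}_s$ there is a rich family $\mathcal{B}_v$ of $N$ segments whose endpoints are as close to those of $v$ as we wish. Disjointness and crossing are both stable under small perturbations. Therefore, we can choose the families $\mathcal{B}_v$ so that no two of them share a member, and so that whenever $v$ and $w$ are disjoint (respectively, cross), every member of $\mathcal{B}_v$ is disjoint from (respectively, crosses) every member of $\mathcal{B}_w$. Let $\mathcal{C}_{s+1}=\bigcup_{v\in\mathcal{C}_s}\mathcal{B}_v$.

\begin{claim}\label{small}
If $\mathcal{D}\subseteq\mathcal{C}_s$ is not rich, then $|\mathcal{D}|\le(N-1)^s$.
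\end{claim}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $\mathcal{D}\subseteq\mathcal{C}_{s+1}$ be a family that is not rich. Any family containing a rich subfamily is rich, so $|\mathcal{D}\cap\mathcal{B}_v|\le N-1$ for every $v\in\mathcal{C}_s$.

Let $\mathcal{D}'$ be the set of all $v\in\mathcal{C}_s$ with $\mathcal{D}\cap\mathcal{B}_v\neq\emptyset$, and choose a representative in $\mathcal{D}\cap\mathcal{B}_v$ for each $v\in\mathcal{D}'$. Take a $3$-coloring of the disjoint pairs of $\mathcal{D}$ with no monochromatic pentagon, and give each disjoint pair of $\mathcal{D}'$ the color of its pair of representatives. The representatives of a pentagon form a pentagon, so this coloring shows that $\mathcal{D}'$ is not rich. Consequently, $|\mathcal{D}|\le(N-1)|\mathcal{D}'|\le(N-1)^{s+1}$.
\end{proof}

Given $n\ge2$, choose $s$ with $N^{s-1}<n\le N^s$, and take any $n$ members of $\mathcal{C}_s$. A subfamily whose disjointness graph is the union of three perfect graphs is not rich. By Claim~\ref{small}, its size is at most
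$$(N-1)^s<(N-1)\,n^{\log(N-1)/\log N}.$$
For any fixed positive $\varepsilon<1-\log(N-1)/\log N$, this is smaller than $n^{1-\varepsilon}$ if $n$ is large enough. The proof of Theorem~\ref{robust} is complete.

\section{Concluding remarks}\label{sect:remarks}

Our proof relies on compactness, and it gives no explicit bound on $N$ or on $\varepsilon$.

\begin{problem}
What is the smallest number of segments whose disjointness graph is not the union of three perfect graphs? What is the answer for three comparability graphs?
\end{problem}

Theorems~\ref{main} and~\ref{robust} show that the exponents $4$ and $1/5$ of~\cite{LMPT} cannot be improved by covering the disjointness graph, or an induced subgraph on $n^{1-o(1)}$ vertices, with fewer perfect graphs. They do not show that these exponents are optimal. We have no control over the clique numbers of our graphs, so we obtain no new lower bound on $\chi$ in terms of $\omega$.

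It was essential that the left and right lengths of a segment could be varied independently. In particular, the left frames have nested projections, which is not available in the same way for nearly parallel segments of equal length.

\begin{problem}
Is the disjointness graph of every finite family of unit segments in the plane the union of three perfect graphs?
\end{problem}

Finally, Pach, Tardos, and T\'oth~\cite{PTT} proved that disjointness graphs of segments in $\mathbb{R}^3$ satisfy $\chi\le\omega^4+\omega^3$. Their argument does not produce a covering of the edges by perfect graphs.

\begin{problem}
Is there a constant $r$ such that the disjointness graph of every finite family of segments in $\mathbb{R}^3$ is the union of $r$ perfect graphs? If so, can we take $r=4$?
\end{problem}

\end{document}
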